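\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\Bx}{\mathcal B}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Pp}{\mathcal P}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title[Double Recurrence along Hypersurfaces]{Discrete Analogues in Harmonic Analysis: Double Recurrence and Pinned Progressions along Diophantine Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We combine the settings of Bourgain's double recurrence theorem and Magyar's ergodic theorem for Diophantine equations. For a non-singular positive form $Q$ of degree $k\geq 3$ in $d \geq 100(k-1)2^k$ variables, we prove that
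\[ \frac{1}{|\{m : Q(m) = \lambda\}|} \sum_{Q(m) = \lambda} T^m f \cdot T^{2m} g \]
converges almost everywhere, as $\lambda \to \infty$ through regular values, for every totally ergodic $\Z^d$-action and all bounded $f,g$. This fails for $k=2$. We also prove pinned forms, in $\Z^d$ and in $\RR^d$, of the theorem of Cook, Magyar, and Pramanik on three-term progressions with gaps of prescribed length.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Around 1990, Bourgain extended the pointwise ergodic theorem in two directions: to averages over sparse arithmetic sets \cite{B2}, and to the bilinear averages $\frac1N\sum_{n \le N} T^nf \cdot T^{2n}g$ \cite{B3}. The first direction led to the discrete spherical maximal theorem of Magyar, Stein, and Wainger \cite{MSW}, and to Magyar's pointwise ergodic theorem along the solutions of a Diophantine equation \cite{M1}. The second led to maximal and variational inequalities for bilinear averages \cite{L,DOP}. For polynomial iterates of \emph{distinct} degrees, where modulation invariance is absent, the two directions were joined in \cite{KMT,KMPWW}.

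Here we study Bourgain's modulation invariant averages over Magyar's sets. Let $\mathcal C$ be either $\RR^d$ or $[0,\infty)^d$. Let $Q$ be an integral form of degree $k$ which is positive on $\mathcal C \setminus \{0\}$ and non-singular, i.e.\ $\nabla Q \neq 0$ on $\mathbb C^d \setminus \{0\}$. The model case is Waring's form $m_1^k + \dots + m_d^k$. For a measure-preserving $\Z^d$-action $T$ on a probability space $(X,\mu)$, set
\begin{equation}\label{A}
A_\lambda(f,g) := \frac{1}{|S_\lambda|} \sum_{m \in S_\lambda} T^m f \cdot T^{2m} g, \qquad S_\lambda := \{ m \in \mathcal C \cap \Z^d : Q(m) = \lambda \}.
\end{equation}
We call $\Gamma \subset \NN$ \emph{regular} if the singular series
\[ \mathfrak S(\lambda) := \sum_{a/q} e(-\lambda a/q) S(a/q), \qquad S(a/q) := q^{-d}\sum_{r \in (\Z/q\Z)^d} e(aQ(r)/q), \]
is bounded below by a positive constant on $\Gamma$. Here $e(t) := e^{2\pi i t}$, and $a/q$ runs over the reduced fractions in $[0,1)$. In the dimensions we consider, every positive definite $Q$ has a regular infinite arithmetic progression \cite{M1}, and for Waring's form $\NN$ itself is regular \cite[Chapter 2]{V}.

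Magyar \cite{M1} proved that for positive definite $Q$ and $d > (k-1)2^k$, the linear averages $A_\lambda(f,1)$ converge almost everywhere along regular values if $T$ is \emph{totally ergodic}, i.e.\ if each $q\Z^d$ acts ergodically. His theorem includes $k=2$, and in that case its bilinear version is false. Indeed, for irrational $\alpha$ the action
\[ T^m(y,z) := (y + 2\alpha m, \ z + m \cdot y + \alpha \, m \cdot m) \]
on $\TT^d \times \TT$ is totally ergodic, and for $Q(m) = m \cdot m$, $f = e(-2z)$, $g = e(z)$, one finds $A_\lambda(f,g) = e(2\alpha \lambda - z)$. Our main result is that, in high dimensions, nothing of the kind happens for $k \geq 3$.

\begin{theorem}\label{MAIN}
Let $k \geq 3$ and $d \geq 100(k-1)2^k$, and let $\Gamma$ be regular. For any $\Z^d$-action and any $f,g \in L^\infty(X)$ there are functions $L_{a/q}$, with $\sum_{a/q} \|L_{a/q}\|_1 < \infty$, so that
\[ \lim_{\Gamma \ni \lambda \to \infty} \Big( A_\lambda(f,g) - \frac{1}{\mathfrak S(\lambda)} \sum_{a/q} e(-\lambda a/q) L_{a/q} \Big) = 0 \qquad \mu\text{-a.e.} \]
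If $T$ is totally ergodic, then $A_\lambda(f,g)$ converges $\mu$-a.e.\ along $\Gamma$, to the same limit as the averages over cubes. If $T$ is weakly mixing, this limit is $\int f \cdot \int g$.
\end{theorem}

Pointwise theorems have \emph{pinned} combinatorial counterparts. Bourgain \cite{B1} showed that in a planar set of positive upper density, an arbitrarily long range of large distances is realized from a single point. In $\Z^d$ the distance theorem is due to Magyar \cite{M2}, and its pinned form to Lyall and Magyar \cite{LM}. For three-term progressions, Bourgain \cite{B1} observed that even the unpinned statement fails for the Euclidean norm. Cook, Magyar, and Pramanik \cite{CMP} proved it for the $\ell^p$ norms, $p \neq 1,2,\infty$, in high dimensions; see also \cite{DK}. In these results the initial point of the progression depends on the length of the gap. We remove that dependence.

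\begin{theorem}\label{PINZ}
Let $Q$ and $\Gamma$ be as in Theorem \ref{MAIN}, and let $\rho > 0$. There is a $W_0 = W_0(\rho,Q,\Gamma)$ with the following property. If $A \subset \Z^d$ has upper Banach density at least $\rho$, then there are a divisor $W$ of $W_0$ and a number $\lambda_0$ so that for every $\lambda_1$ some $x \in A$ satisfies
\[ \{ m \in S_\lambda : x + Wm, \ x + 2Wm \in A \} \neq \emptyset \qquad \text{for all } \lambda \in \Gamma \cap [\lambda_0,\lambda_1]. \]
\end{theorem}

For Waring's form, every multiple of $W_0^k$ in an arbitrarily long range of large integers is thus the value of $Q$ on the gap of a progression in $A$ that begins at $x$.

\begin{theorem}\label{PINR}
Let $1 < p < \infty$, $p \neq 2$, and $d \geq 400(p+3)$. If a measurable set $A \subset \RR^d$ has positive upper Banach density, then there is a $\lambda_0$ so that for every $\lambda_1$ some $x \in A$ satisfies
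\[ [\lambda_0,\lambda_1] \subset \{ \|y\|_{\ell^p} : x + y, \ x+2y \in A \}. \]
\end{theorem}

One cannot take $\lambda_1 = \infty$ in either theorem, since $A$ may avoid arbitrarily wide annuli. To our knowledge, none of the three theorems was previously known in any dimension. We do not expect our thresholds for $d$ to be sharp.

All three rest on one principle: \emph{a gain for a bilinear average at each scale persists, with a smaller exponent, under the supremum over all scales}; see Corollary \ref{KEYCOR}. For the kernels $e(\lambda t^a)$ on the real line, a gain of this type underlies the work of Benea, Bernicot, Lie, and Vitturi \cite{BBLV}, who use time-frequency analysis. We need arithmetic kernels and an exponent independent of $d$, and our argument is combinatorial. It uses Chang's lemma \cite{Ch} to control a convolution off a very small set, as in Green's work on sumsets \cite{G}. The idea of following a few frequencies across many scales is Bourgain's \cite{B3}. In the linear setting, a related combination of stopping times with very small exceptional sets appears in the work of Fragkos and Krause \cite{FK}.

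\medskip

The paper is organized in the following way:

\S \ref{s:over} outlines the argument;

\S \ref{s:pre} collects notation and standard tools;

In \S \ref{s:key} we prove our stopping time theorem and its maximal consequences;

In \S \ref{s:weyl} we estimate the Gowers norms of $e(\alpha Q)$;

In \S \ref{s:conv} we prove Theorem \ref{MAIN};

\S \ref{s:pinz} and \S \ref{s:pinr} contain the proofs of Theorems \ref{PINZ} and \ref{PINR}.

\section{Proof Overview}\label{s:over}

By the circle method, $A_\lambda$ is a superposition of bilinear averages over a cube of side $N \approx \lambda^{1/k}$, weighted by $e(\alpha Q(m))$. When $k \geq 3$ these weights have small Gowers $U^3$ norm unless $\alpha = a/q + tN^{-k}$ with $q(1+|t|)$ small. This gives rapid decay in $q$ and $t$ at each single scale.

The difficulty is to take the supremum in $N$. At each scale the average is large only on a sparse set, but these sets might move with $N$ and cover everything. A pointwise bound on the number of jumps does not prevent this, because each point could be exceptional at just one scale. We show instead that the jumps occur on a Carleson family of dyadic cubes, so that neighboring points jump \emph{together}. The single scale estimate is then needed only on that family.

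To find the family, fix an accuracy $\delta$. If a bilinear average is large on a subset of relative density $\beta$ in a cube, then its inputs correlate there with trigonometric polynomials whose frequencies have only $\delta^{-O(1)} \log (1/\beta)$ generators. An energy increment replaces $f$ and $g$ by such polynomials, which change at few scales. The resulting averages move at a number of scales that is polynomial in $1/\delta$ and $\log(1/\beta)$. A union bound over these scales is therefore affordable when $\beta$ is a large power of $\delta$. This lets us compare the approximations at accuracies $\delta$ and $\delta/2$ at \emph{all} scales at once, and we conclude by summing over dyadic $\delta$.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
We write $|\cdot|$ for the sup norm on $\RR^d$, $\|\xi\|$ for the corresponding distance from $\xi$ to $\Z^d$, and $\EE$ for averages. Implicit constants may depend on $d$, $Q$, and $p$, but never on the action. The Hardy--Littlewood maximal function is $M_{HL}$.

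Scales $N$ belong to $\DD := \{1,2,4,\dots\}$. A dyadic cube $I \subset \Z^d$ has side $\ell(I)$, and $I_N(x)$ is the one of side $N$ containing $x$. If $\ell(I) = N$, we put
\[ I^* := (I + [-2N,2N]^d) \cap \Z^d, \qquad \langle f,g \rangle_I := N^{-d} \sum_{I^*} f \overline g, \qquad \|f\|_I^2 := \langle f,f \rangle_I. \]

Let $\Bx$ be $[-1,1]^d$ or $[0,1]^d$. For $H \geq 3$, a pair $(\phi,\chi)$ has \emph{complexity $H$} if $\phi : \Bx \to \mathbb C$ is $H$-Lipschitz, $\chi : \Z^d \to \mathbb C$ is $q\Z^d$-periodic for some $q \leq H$, and $|\phi|, |\chi| \leq 1$. We extend $\phi$ by zero and define
\begin{equation}\label{B}
w_N(m) := \phi(m/N) \chi(m), \qquad B_N(f,g)(x) := N^{-d} \sum_{m} w_N(m) f(x+m) g(x+2m).
\end{equation}
For $x \in I$ and $N = \ell(I)$, this involves only the values of $f$ and $g$ on $I^*$. We use the same symbol for $N^{-d}\sum_m w_N(m) \, T^m f \cdot T^{2m} g$.

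\subsection{Chang's Lemma}
We use a weighted form of the lemma in \cite{Ch}.

\begin{lemma}\label{chang}
Let $F \subset (\Z/K\Z)^d$ have density at least $\beta$, and let $|\nu| \leq \mathbf 1_F/|F|$. Then
\[ \Sigma := \Big\{ \xi \in (K^{-1}\Z/\Z)^d : \Big|\sum_x \nu(x) e(\xi \cdot x)\Big| \geq \tau \Big\} \]
lies in the $\{-1,0,1\}$-span of $O(\tau^{-2} \log(2/\beta))$ frequencies.
\end{lemma}
\begin{proof}
A maximal dissociated subset $\Lambda \subset \Sigma$ spans $\Sigma$. For suitable unimodular $c_\xi$ and any $r \geq 2$, the inequalities of H\"older and Rudin \cite[\S 4.5]{TV} give
\[ \tau |\Lambda| \leq \sum_x \nu(x) \sum_{\xi \in \Lambda} c_\xi e(\xi \cdot x) \lesssim \beta^{-1/r} \sqrt{r |\Lambda|}. \]
Take $r = 2 + \log(1/\beta)$.
\end{proof}

\subsection{Gowers Norms}
For $w$ supported in $[-N,N]^d$, let $\Delta_h w(m) := w(m+h)\overline{w(m)}$ and
\[ \|w\|_{U^s[N]}^{2^s} := N^{-(s+1)d} \sum_{h_1,\dots,h_{s-1}} \Big| \sum_m \Delta_{h_1} \cdots \Delta_{h_{s-1}} w(m) \Big|^2. \]
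This is comparable to the usual $U^s$ norm on $(\Z/K\Z)^d$, $K = 10N+1$. Hence $\|w\|_{U^3[N]} \lesssim \|w\|_{U^k[N]}$ for $k \geq 3$; see \cite[\S 11.1]{TV}. If $|f|,|g| \leq 1$ and $\ell(I) = N$, then
\begin{equation}\label{vN}
\EE_{x \in I} |B_N(f,g)(x)| \lesssim \|w_N\|_{U^3[N]}.
\end{equation}
To see this, dualize with a bounded function of $x$, pass to $(\Z/K\Z)^d$, and substitute $m = s_0+s_1+s_2$, $x = -s_1 - 2s_2$. Each of $x$, $x+m$, $x+2m$ is then independent of a different $s_i$, so three applications of Cauchy--Schwarz leave only $w_N$.

\subsection{Roth's Theorem}
Roth's theorem and the averaging argument of Varnavides \cite{Va} give, for each $\rho > 0$, a constant $c_0 = c_0(\rho,d) > 0$ with two properties. First, for any $\Z^d$-action and any $U$ with $\mu(U) \geq \rho$,
\begin{equation}\label{roth}
\liminf_{N \to \infty} \EE_{m \in N\Bx \cap \Z^d} \ \mu(U \cap T^{-m}U \cap T^{-2m}U) \geq c_0.
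\end{equation}
Second, if $f$ is the indicator of a subset of density at least $\rho$ in a cube $\Omega \subset \RR^d$, and $\ell(\Omega)/N$ is large in terms of $\rho$, then
\begin{equation}\label{rothR}
\EE_{x \in \Omega} \int_{[0,1]^d} f(x) f(x+Ns) f(x+2Ns) \ ds \geq c_0.
\end{equation}

\section{A Key Stopping Time Theorem}\label{s:key}

Throughout this section, $\Omega \subset \Z^d$ is a dyadic cube, all cubes $I$ are dyadic subcubes of $\Omega$, and all scales are at most $\ell(\Omega)$. The pair $(\phi,\chi)$ has complexity $H$.

Given a family $\Sp$ of cubes, we call a range of scales $[N',N]$ \emph{$\Sp$-free at $x$} if $I_M(x) \notin \Sp$ for all $M \in \DD \cap [N',N]$. Let $\Sp^+$ consist of $\Omega$, the cubes of $\Sp$, and their children, so that $\sum_{\Sp^+} |I| \leq |\Omega| + 2\sum_{\Sp}|I|$. By passing to the top of a maximal free range, we see that for all $x \in \Omega$ and $N$ there is an $\tilde N \geq N$ with
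\begin{equation}\label{top}
I_{\tilde N}(x) \in \Sp^+, \quad \text{and either } \tilde N = N \text{ or } [N,\tilde N] \text{ is $\Sp$-free at } x.
\end{equation}

\begin{theorem}\label{KEY}
Let $|f|,|g| \leq 1$ and $0 < \epsilon \leq 1/\log H$. There are a set $E \subset \Omega$ and a family $\Sp$ with
\[ |E| \lesssim \epsilon |\Omega|, \qquad \sum_{I \in \Sp} |I| \lesssim \epsilon^{-38} |\Omega|, \]
so that whenever $x \in \Omega \setminus E$ and $[N',N]$ is $\Sp$-free at $x$,
\[ |B_N(f,g)(x) - B_{N'}(f,g)(x)| \lesssim \epsilon. \]
If $\int \phi = 0$, then also $|B_N(f,g)(x)| \lesssim \epsilon$ for such $x$ and $N$.
\end{theorem}

We record the consequences we need before turning to the proof.

\begin{cor}\label{KEYCOR}
Let $|f|,|g| \leq 1$. If $\|w_N\|_{U^3[N]} \leq \eta$ for all $N \geq N_0$, then
\begin{equation}\label{gain}
\EE_\Omega \max_{N \geq N_0} |B_N(f,g)| \lesssim \eta^{1/40} \log^{40} H.
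\end{equation}
If $\DD_1,\dots,\DD_J$ are disjoint finite ranges of consecutive scales, then
\begin{equation}\label{osc}
\frac1J \sum_{j \leq J} \EE_\Omega \max_{N,N' \in \DD_j} |B_N(f,g) - B_{N'}(f,g)| \lesssim J^{-1/40} \log^{40} H.
\end{equation}
If $\int \phi = 0$, then \eqref{osc} also holds for $\max_{N \in \DD_j} |B_N(f,g)|$.
\end{cor}
\begin{proof}
We always have $|B_N(f,g)| \lesssim 1$, so we may assume $0 < \eta \leq 1$. By \eqref{top}, off $E$,
\[ \max_{N \geq N_0} |B_N(f,g)| \lesssim \epsilon + \sum_{I \in \Sp^+, \ \ell(I) \geq N_0} \mathbf 1_I \, |B_{\ell(I)}(f,g)|. \]
By \eqref{vN}, the left side of \eqref{gain} is $\lesssim \epsilon + \epsilon^{-38}\eta$. Take $\epsilon = \min\{\eta^{1/40}, 1/\log H\}$.

At most $\sum_{I \in \Sp} \mathbf 1_I(x)$ of the ranges $\DD_j$ fail to be $\Sp$-free at $x$. So both versions of \eqref{osc} have left side $\lesssim \epsilon + \epsilon^{-38}/J$. Take $\epsilon = \min\{J^{-1/40}, 1/\log H\}$.
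\end{proof}

The rest of this section proves Theorem \ref{KEY}. We may assume that $\epsilon$ is small, since otherwise $E = \Omega$ will do.

We first remove the jump of $\phi$ at $\partial\Bx$. Let $\vartheta := \min\{1, \epsilon^{-1}\dist(\cdot, \RR^d \setminus \Bx)\}$, and replace $\phi$ by $(\phi - c)\vartheta$. Here $c := \int \phi\vartheta/\int \vartheta = O(\epsilon)$ if $\int \phi = 0$, and $c := 0$ otherwise. This changes $B_N(f,g)$ by $O(\epsilon + 1/N)$, and we can afford to add all cubes of side at most $1/\epsilon$ to $\Sp$. After dividing by $2$ and enlarging $H$, we may therefore assume that
\begin{equation}\label{lip}
\phi \text{ is $H$-Lipschitz on all of } \RR^d, \qquad \log H \lesssim 1/\epsilon.
\end{equation}

\subsection{Sparse Sets See Few Frequencies}
Let $\Pp(D)$ be the class of trigonometric polynomials
\[ \psi(x) = \sum_{\sigma \in \{-1,0,1\}^D} a_\sigma \, e\big( (\sigma_1\alpha_1 + \dots + \sigma_D \alpha_D) \cdot x \big), \qquad |a_\sigma| \leq 1, \]
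with arbitrary \emph{generators} $\alpha_i \in \TT^d$. We say that $f$ is \emph{$(\kappa,D)$-uniform on $I$} if $|\langle f,\psi\rangle_I| \leq \kappa$ for all $\psi \in \Pp(D)$ with $\|\psi\|_I \leq 1$. In the next lemma $f$ and $g$ need not be bounded.

\begin{lemma}\label{inverse}
Let $0 < \tau,\beta < 1$, and let $D \geq C\tau^{-2}\log(H/\tau\beta)$ with $C = C(d)$ large. If $f$ is $(\kappa,D)$-uniform on $I$ and $N = \ell(I)$, then
\begin{equation}\label{inv}
|B_N(f,g)(x)| \leq (\kappa + 2\tau\|f\|_I) \|g\|_I
\end{equation}
for all but at most $\beta|I|$ points $x \in I$. The same holds for $B_N(g,f)$.
\end{lemma}
\begin{proof}
We may assume that $f$ and $g$ vanish off $I^*$ and that $\|g\|_I = 1$. Suppose \eqref{inv} fails at more than $\beta|I|$ points. Partition $I$ into $O((H^2/\tau)^d)$ cells, each of diameter at most $\tau N/H$ and inside one coset of $2q\Z^d$. In some cell, \eqref{inv} fails on a set $F$ with $|F| \gtrsim \beta(\tau/H^2)^d |I|$. Fix $x_0 \in F$, and choose $\nu$ with $|\nu| = \mathbf 1_F/|F|$ so that
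\begin{equation}\label{big}
\sum_x \nu(x) B_N(f,g)(x) > \kappa + 2\tau\|f\|_I.
\end{equation}

Put $\tilde g(z) := g(z) w_N((z-x_0)/2)$ for $z \in x_0 + 2\Z^d$, and $\tilde g(z) := 0$ otherwise. For $x \in F$ and every $m$, \eqref{lip} gives $|w_N(m) - w_N(m + (x-x_0)/2)| \leq \tau$. By Cauchy--Schwarz, the left side of \eqref{big} is within $\tau\|f\|_I$ of
\[ N^{-d} \sum_{x + z = 2y} \nu(x) f(y) \tilde g(z) = N^{-d}K^{-d} \sum_{\xi \in (K^{-1}\Z/\Z)^d} \widehat\nu(\xi) \widehat f(-2\xi) \widehat{\tilde g}(\xi). \]
Here $K := 10N+1$, so there is no wrap-around, and $\widehat f(\xi) := \sum_x f(x)e(\xi \cdot x)$. Since $K$ is odd, Plancherel bounds the contribution of the frequencies with $|\widehat\nu(\xi)| < \tau$ by $\tau\|f\|_I$. The other frequencies contribute $\langle f,\psi\rangle_I$, where
\[ \overline{\psi(y)} := K^{-d} \sum_{|\widehat\nu(\xi)| \geq \tau} \widehat\nu(\xi) \widehat{\tilde g}(\xi) e(-2\xi \cdot y). \]
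We have $\|\psi\|_I \leq 1$ by Plancherel, and the coefficients of $\psi$ are at most $1$ by Cauchy--Schwarz. Lemma \ref{chang} shows that $\psi \in \Pp(D)$. So $|\langle f,\psi\rangle_I| \leq \kappa$, contradicting \eqref{big}.

For $B_N(g,f)$, put $\tilde g(y) := g(y)w_N(y-x_0)$, and argue in the same way with $\widehat\nu(\xi) \widehat{\tilde g}(-2\xi) \widehat f(\xi)$.
\end{proof}

\subsection{Few Frequencies See Few Scales}

\begin{lemma}\label{scales}
Let $\alpha_1,\dots,\alpha_n \in \TT^d$. The non-zero values of $\|c_1\alpha_1 + \dots + c_n\alpha_n\|$, for integers $|c_i| \leq 2$, meet $O(n\log 2n)$ of the intervals $[2^j,2^{j+1})$.
\end{lemma}
\begin{proof}
If they meet $3s$ such intervals, we can choose combinations $\xi_1,\dots,\xi_s$ with $0 < \|\xi_{i+1}\| \leq \|\xi_i\|/4$. By the triangle inequality their $2^s$ subset sums are distinct. Each is a combination of the $\alpha_i$ with coefficients in $[-2s,2s]$. So $2^s \leq (4s+1)^n$, and $s \lesssim n \log 2n$.
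\end{proof}

Let $\mathfrak m_N(\xi) := N^{-d}\sum_m w_N(m) e(\xi \cdot m)$, and let $R \geq H$. We call $N$ \emph{active for $\xi$} if $R^{-1} \leq N\|q\xi\| \leq R$.

\begin{lemma}\label{stable}
If $R < N' \leq N$ and no scale in $[N',N]$ is active for $\xi$, then $|\mathfrak m_N(\xi) - \mathfrak m_{N'}(\xi)| \lesssim H^2/R$. If $\int\phi = 0$, then also $|\mathfrak m_N(\xi)| \lesssim H^2/R$.
\end{lemma}
\begin{proof}
Either $M\|q\xi\| > R$ for all scales $M \in [N',N]$, or $M\|q\xi\| < R^{-1}$ for all of them.

In the first case, pick a coordinate with $\|q\xi_i\| = \|q\xi\|$ and shift that coordinate of $m$ by $q$. This gives $|1 - e(q\xi_i)| \, |\mathfrak m_M(\xi)| \lesssim Hq/M$, so $|\mathfrak m_M(\xi)| \lesssim H^2/R$.

In the second case, $|\xi - b/q| < (MR)^{-1}$ for a fixed $b \in \Z^d$. Riemann summation in each residue class gives
\[ \mathfrak m_M(\xi) = \int \phi \cdot \EE_{r \in (\Z/q\Z)^d} \, \chi(r)e(b \cdot r/q) + O(R^{-1} + Hq/M). \]
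The main term is independent of $M$, and it vanishes if $\int \phi = 0$.
\end{proof}

\subsection{Approximations}
We now approximate $B_N(f,g)$ at a fixed accuracy.

\begin{proposition}\label{approx}
For $0 < \delta \leq \epsilon$ there are functions $B_N^\delta$ on $\Omega$, a set $E_\delta \subset \Omega$, a family $\Sp_\delta$, and a set $Z_\delta(I) \subset I$ for every cube $I$, with
\[ |E_\delta| \lesssim \delta|\Omega|, \qquad \sum_{I \in \Sp_\delta}|I| \lesssim \delta^{-38}|\Omega|, \qquad |Z_\delta(I)| \leq 2\delta^{40}|I|, \]
so that the following hold for $x \in \Omega \setminus E_\delta$:
\begin{enumerate}
\item[(i)] If $x \notin Z_\delta(I_N(x))$, then $|B_N(f,g)(x) - B^\delta_N(x)| \lesssim \delta$.
\item[(ii)] If $[N',N]$ is $\Sp_\delta$-free at $x$, then $|B^\delta_N(x) - B^\delta_{N'}(x)| \lesssim \delta$. If moreover $\int \phi = 0$, then $|B_N^\delta(x)| \lesssim \delta$.
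\end{enumerate}
\end{proposition}
\begin{proof}
Set $\tau := \delta^7$ and $\beta := \delta^{40}$, and let $D$ be the least integer allowed by Lemma \ref{inverse}. By \eqref{lip}, $D \lesssim \delta^{-15}$.

\smallskip
\emph{The selection.} Fix $0 < \kappa < 1$ and start with $r := f\mathbf 1_{\Omega^*}$. Run through the scales from largest to smallest. Suppose that at scale $N$, the function $r$ is not $(\kappa,D)$-uniform on some cube $I$ of side $N$. Choose $\psi \in \Pp(D)$ with $\|\psi\|_I \leq 1$ and $\langle r,\psi\rangle_I > \kappa$, and replace $r$ by $r - \kappa\psi\mathbf 1_{I^*}$. Move to the next scale only when no such cube remains.

Each step lowers $\sum|r|^2$ by at least $\kappa^2|I|$. So the process stops, and the selected pairs $(I_i,\psi_i)$ satisfy
\begin{equation}\label{pack}
\sum_i |I_i| \lesssim \kappa^{-2}|\Omega|.
\end{equation}
With
\[ u_N := \kappa \sum_{\ell(I_i) \geq N} \psi_i \mathbf 1_{I_i^*}, \]
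the function $f - u_N$ is $(\kappa,D)$-uniform on every cube of side $N$.

Put $n(x) := |\{ i : \dist(x,I_i) \leq 5\ell(I_i)\}|$ and $G := \kappa^2\sum_i|\psi_i|^2\mathbf 1_{I_i^*}$. By \eqref{pack}, $\sum n \lesssim \kappa^{-2}|\Omega|$ and $\sum G \lesssim |\Omega|$. If $I = I_N(x)$, then every $i$ with $\ell(I_i) \geq N$ and $I_i^* \cap I^* \neq \emptyset$ is counted by $n(x)$. Cauchy--Schwarz then gives $\|u_N\|_I^2 \lesssim n(x) M_{HL}G(x)$. Hence, outside a set of size $O(\delta|\Omega|)$,
\begin{equation}\label{good}
n(x) \leq \kappa^{-2}\delta^{-1}, \qquad \|u_N\|_{I_N(x)} \lesssim \kappa^{-1}\delta^{-1} \ \text{ for all } N.
\end{equation}

We carry this out for $f$ with $\kappa = \delta^3$, obtaining $u_N$, and for $g$ with $\kappa = \delta$, obtaining $v_N$. Let $E_\delta$ be the union of the two exceptional sets, and define $B_N^\delta := B_N(u_N,v_N)$.

\smallskip
\emph{Proof of (i).} Apply Lemma \ref{inverse} to both terms of
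\[ B_N(f,g) - B_N^\delta = B_N(f, g - v_N) + B_N(f - u_N, v_N), \]
and let $Z_\delta(I)$ be the union of the two exceptional sets. By \eqref{good}, if $x \notin E_\delta \cup Z_\delta(I_N(x))$, the two terms are
\[ \lesssim \delta + \delta^7\delta^{-2} \qquad \text{and} \qquad \lesssim (\delta^3 + \delta^7\delta^{-4})\delta^{-2}. \]
Both are $O(\delta)$.

\smallskip
\emph{The family $\Sp_\delta$.} Call $I$ \emph{broken} if there is a cube $I_i$, selected for $f$ or for $g$, such that $I_i^*$ meets $I^*$ and either
\[ \ell(I_i) = \ell(I), \qquad \text{or} \qquad \ell(I_i) > \ell(I) \ \text{ and } \ I^* \not\subset I_i^*. \]
For a fixed $i$, the cubes of side $N$ that it breaks have total size $O(N\ell(I_i)^{d-1})$. Summing in $N$ and using \eqref{pack}, the broken cubes have total size $O(\delta^{-6}|\Omega|)$.

Suppose $I$ is unbroken and $N = \ell(I)$. On $I^*$, the functions $u_N$ and $v_N$ agree with trigonometric polynomials $u_I$ and $v_I$, formed from the terms with $\ell(I_i) > N$ and $I_i^* \supset I^*$. If a child $I'$ of $I$ is also unbroken, the same terms occur for $I'$. Indeed, any term for $I'$ has $\ell(I_i) \geq N$ and $I_i^* \cap I^* \neq \emptyset$, so it is a term for $I$; the converse is clear.

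Let $\Xi_I$ be the set of all $\theta + 2\theta'$, where $\theta$ is a frequency of a term of $u_I$ and $\theta'$ is a frequency of a term of $v_I$. Set
\[ R := H^2 \delta^{-15} 9^D, \qquad \text{so that} \quad \log R \lesssim \delta^{-15}. \]
Call an unbroken cube $I \not\subset E_\delta$ \emph{active} if $\ell(I) \leq R$, or if $\ell(I)$ is active for some $\xi \in \Xi_I$. Let $\Sp_\delta$ consist of the broken cubes and the active cubes.

Let $x \notin E_\delta$. By \eqref{good}, all the $u_I$ and $v_I$ with $I \ni x$ are built from one list of at most $2\delta^{-7}$ terms, with $O(\delta^{-22})$ generators in total. Apply Lemma \ref{scales} to these generators multiplied by $q$. It shows that $x$ lies in
\[ O\big( \delta^{-22} \log(1/\delta) \log R \big) = O(\delta^{-38}) \]
active cubes. The same bound holds for $x \in E_\delta$, because the smallest active cube containing $x$ also contains a point outside $E_\delta$. Thus $\sum_{\Sp_\delta}|I| \lesssim \delta^{-38}|\Omega|$.

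\smallskip
\emph{Proof of (ii).} The cubes $I_M(x)$, $N' \leq M \leq N$, are neither broken nor active. They therefore share the same polynomials $\sum a_\theta e(\theta \cdot y)$ and $\sum b_{\theta'} e(\theta' \cdot y)$, and
\[ B_M^\delta(x) = \sum_{\theta,\theta'} a_\theta b_{\theta'} \, e((\theta + \theta') \cdot x) \, \mathfrak m_M(\theta + 2\theta'). \]
By \eqref{good}, $\sum |a_\theta b_{\theta'}| \leq \delta^{-14}9^D$. Lemma \ref{stable} and the choice of $R$ give both claims.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem \ref{KEY}]
Let $\delta_j := 2^{-j}\epsilon$ and $\mathcal T_j := \Sp_{\delta_j} \cup \Sp_{\delta_{j+1}}$ for $j \geq 0$. Define
\[ E := \bigcup_{j \geq 0} \Big( E_{\delta_j} \cup \bigcup_{I \in \mathcal T_j^+} \big( Z_{\delta_j}(I) \cup Z_{\delta_{j+1}}(I) \big) \Big). \]
Then $|E| \lesssim \sum_j (\delta_j + \delta_j^{40}\delta_j^{-38})|\Omega| \lesssim \epsilon|\Omega|$.

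Fix $x \in \Omega \setminus E$, a scale $N$, and $j \geq 0$. Let $\tilde N$ be given by \eqref{top} for the family $\mathcal T_j$. By (i), both $B_{\tilde N}^{\delta_j}(x)$ and $B_{\tilde N}^{\delta_{j+1}}(x)$ are within $O(\delta_j)$ of $B_{\tilde N}(f,g)(x)$. By (ii), each changes by $O(\delta_j)$ when $\tilde N$ is replaced by $N$. So
\[ |B_N^{\delta_j}(x) - B_N^{\delta_{j+1}}(x)| \lesssim \delta_j. \]
For large $j$ the set $Z_{\delta_j}(I_N(x))$ is empty, so $B_N^{\delta_j}(x) \to B_N(f,g)(x)$ by (i). Summing in $j$,
\[ |B_N(f,g)(x) - B_N^\epsilon(x)| \lesssim \epsilon \qquad \text{for every } N. \]
The theorem now follows from (ii), with $\Sp := \Sp_\epsilon$.
\end{proof}

\section{Most Phases are Uniform: A Differencing Argument}\label{s:weyl}

From here through \S \ref{s:pinz}, $Q$ is as in Theorem \ref{MAIN} and $\Bx := \mathcal C \cap [-1,1]^d$. Define the \emph{height} of $\alpha \in \TT$ by
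\[ \hgt_N(\alpha) := \min_{q \geq 1} \big( q + N^k\|q\alpha\| \big). \]
Dirichlet's principle gives $\hgt_N(\alpha) \leq 2N^{k/2}$, and a union bound gives
\begin{equation}\label{level}
|\{ \alpha \in \TT : \hgt_N(\alpha) \leq Y \}| \leq 2Y^2N^{-k}.
\end{equation}
The next estimate is Birch's argument \cite{Bi}, run for Gowers norms. It is the step that fails for $k = 2$.

\begin{proposition}\label{weyl}
We have $\|e(\alpha Q)\mathbf 1_{N\Bx}\|_{U^3[N]} \lesssim \hgt_N(\alpha)^{-100}$.
\end{proposition}
\begin{proof}
For $\mathbf h = (h_1,\dots,h_{k-1}) \in \Z^{(k-1)d}$, define $\Psi(\mathbf h) \in \Z^d$ by $\Psi(\mathbf h) \cdot m = \partial_{h_1}\cdots\partial_{h_{k-1}}\partial_m Q$. Let $\mathcal N(Y,\sigma)$ count the $\mathbf h$ with $|\mathbf h| < Y$ and $\|\alpha\Psi(\mathbf h)\| < \sigma$. We use two facts from \cite[\S\S 2--3]{Bi}. The first is Davenport's shrinking lemma, iterated $k-1$ times:
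\begin{equation}\label{shrink}
\mathcal N(P,P^{-1}) \lesssim (P/Y)^{(k-1)d} \, \mathcal N(Y, Y^{k-1}P^{-k}), \qquad 1 \leq Y \leq P.
\end{equation}
The second is that, for non-singular $Q$, only $O(Y^{(k-2)d})$ of the $\mathbf h$ with $|\mathbf h| < Y$ satisfy $\Psi(\mathbf h) = 0$.

Let $w := e(\alpha Q)\mathbf 1_{N\Bx}$ and $P := 5N$. After $k-1$ differences the phase is linear, so
\[ \|w\|_{U^k[N]}^{2^k} \lesssim N^{-(k+1)d} \sum_{|\mathbf h| \leq 2N} \prod_{i=1}^d \min\{N, \|\alpha\Psi_i(\mathbf h)\|^{-1}\}^2 \lesssim N^{-(k-1)d}\mathcal N(P,P^{-1}). \]
For the second inequality, fix $h_1,\dots,h_{k-2}$ and divide $\TT^d$ into half-open cubes of side $1/P$. If two values of $h_{k-1}$ place $\alpha\Psi(\mathbf h)$ in the same cube, then their difference is counted by $\mathcal N(P,P^{-1})$.

Take $Y := c\hgt_N(\alpha)^{1/(k-1)} \leq P$ with $c$ small. We may assume $Y \geq 1$. Suppose some $\mathbf h$ counted on the right of \eqref{shrink} has $\Psi_i(\mathbf h) \neq 0$. Then $q = |\Psi_i(\mathbf h)|$ gives $\hgt_N(\alpha) \lesssim Y^{k-1}$, which is impossible for small $c$. Hence $\|w\|_{U^k[N]}^{2^k} \lesssim Y^{-d}$. Since $k \geq 3$ and $d \geq 100(k-1)2^k$, the claim follows.
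\end{proof}

\section{Pointwise Convergence}\label{s:conv}

Let $f,g$ be functions on $X$ bounded by $1$. Following Calder\'on \cite{C}, we apply our estimates to $m \mapsto f(T^m\omega)$ and $m \mapsto g(T^m\omega)$ and integrate in $\omega$. This shows that \eqref{vN} and Corollary \ref{KEYCOR} hold with the $L^1(X)$ norm in place of the averages over $I$ and $\Omega$, and with no upper bound on the scales.

\subsection{Averages over Cubes}
If $B_N(f,g)$ diverged along $\DD$ on a set of positive measure, there would be infinitely many disjoint ranges $\DD_j$ whose terms in \eqref{osc} are bounded below. So $B_N(f,g)$ converges almost everywhere. Likewise, the limit is zero if $\int\phi = 0$. Subtracting from $\phi$ its mean on $\Bx$, we obtain
\begin{equation}\label{limit}
B_N(f,g) \to \Big(\int_\Bx \phi\Big) L[\chi] \quad \text{a.e.}, \qquad L[\chi] := \lim_{N} \EE_{m \in N\Bx \cap \Z^d} \, \chi(m) \, T^mf \cdot T^{2m}g.
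\end{equation}

Put $L_{a/q} := L[e(aQ/q)]$, and for rational $\xi \in \TT^d$ let $L^\xi$ correspond to $\chi(m) = e(\xi \cdot m)$. Fourier expansion modulo $q$ gives
\begin{equation}\label{expand}
L_{a/q} = S(a/q)L^0 + \sum_{\xi \neq 0, \ q\xi = 0} S(a/q,\xi) L^\xi, \qquad \sum_\xi |S(a/q,\xi)|^2 \leq 1.
\end{equation}

Suppose $T$ is ergodic, and let $f_\theta$ be the projection of $f$ onto the eigenspace with frequency $\theta \in \TT^d$. The Kronecker factor is characteristic for double averages \cite{F}, and the usual van der Corput proof is unaffected by the weight $e(\xi \cdot m)$. Therefore
\begin{equation}\label{kron}
L^\xi = \sum_{\theta + 2\theta' + \xi = 0} f_\theta \, g_{\theta'}, \qquad \|L^\xi\|_2^2 = \sum_{\theta + 2\theta' + \xi = 0} \|f_\theta\|_2^2 \, \|g_{\theta'}\|_2^2.
\end{equation}
The second identity holds because the products have constant modulus and distinct frequencies $-\xi - \theta'$.

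\subsection{Proof of Theorem \ref{MAIN}}
Let $s_0 := \min\{Q(y) : y \in \mathcal C, \ |y| = 1\} > 0$. For large $\lambda$, choose $N \in \DD$ with $2^{-k}s_0 < \lambda N^{-k} \leq s_0$. Then $S_\lambda \subset N\Bx$, and
\begin{equation}\label{circle}
N^{k-d} \sum_{m \in S_\lambda} T^mf \cdot T^{2m}g = N^k \int_\TT e(-\lambda\alpha) C_N(\alpha) \ d\alpha,
\end{equation}
where $C_N(\alpha) := N^{-d}\sum_{m \in N\Bx} e(\alpha Q(m)) \, T^mf \cdot T^{2m}g$.

\smallskip
\emph{Minor arcs.} By \eqref{vN}, \eqref{level}, and Proposition \ref{weyl},
\[ \Big\| N^k \int_{\hgt_N(\alpha) > N^{1/2}} |C_N(\alpha)| \ d\alpha \Big\|_1 \lesssim N^{-1}. \]
This is summable over $\DD$. So these $\alpha$ contribute $o(1)$ to \eqref{circle} almost everywhere, uniformly in $\lambda$.

\smallskip
\emph{Major arcs.} For $N \geq 2$, the remaining $\alpha$ are exactly the points
\[ \alpha = a/q + tN^{-k}, \qquad h := q(1+|t|) \leq N^{1/2}. \]
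This representation is unique, and $\hgt_N(\alpha) = h$. Here $C_N(\alpha) = B_N(f,g)$ for the pair $\phi = e(tQ)$, $\chi = e(aQ/q)$. This pair does not depend on $N$ and has complexity $O(h)$. By \eqref{gain} and Proposition \ref{weyl},
\begin{equation}\label{dom}
\Big\| \sup_{N \geq \max\{2,h^2\}} |C_N(a/q + tN^{-k})| \Big\|_1 \lesssim h^{-5/2}\log^{40}(3h) \lesssim h^{-9/4}.
\end{equation}
By \eqref{limit}, $C_N(a/q + tN^{-k}) \to \Phi(t)L_{a/q}$ almost everywhere, where $\Phi(t) := \int_\Bx e(tQ)$. In particular,
\begin{equation}\label{tails}
\|L_{a/q}\|_1 + |S(a/q)| \lesssim q^{-9/4}, \qquad |\Phi(t)| \lesssim (1+|t|)^{-9/4};
\end{equation}
the bounds on $S$ and $\Phi$ come from the case $f = g = 1$.

Since $\sum_{a/q}\int h^{-9/4} \, dt < \infty$, Fubini's theorem and \eqref{dom} allow us to apply dominated convergence in $(a/q,t)$ at almost every point of $X$. Thus, almost everywhere,
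\[ \sum_{a/q} \int_\RR \big| \mathbf 1_{h \leq N^{1/2}} \, C_N(a/q + tN^{-k}) - \Phi(t)L_{a/q} \big| \ dt \to 0. \]
Consequently \eqref{circle} equals
\[ \mathfrak J(\lambda N^{-k}) \sum_{a/q} e(-\lambda a/q)L_{a/q} + o(1), \qquad \mathfrak J(s) := \int_\RR \Phi(t)e(-st) \ dt. \]
The function $\mathfrak J$ is the density of the image of Lebesgue measure on $\Bx$ under $Q$. By homogeneity it is a positive multiple of $s^{d/k-1}$ on $(0,s_0]$, so $\mathfrak J(\lambda N^{-k}) \approx 1$. Taking $f = g = 1$ gives
\[ N^{k-d}|S_\lambda| = \mathfrak J(\lambda N^{-k})\mathfrak S(\lambda) + o(1). \]
On $\Gamma$ we may divide by this, and the first assertion follows.

If $T$ is totally ergodic, its group of eigenfrequencies contains no non-zero rational point. By \eqref{kron}, $L^\xi = 0$ for rational $\xi \neq 0$. By \eqref{expand}, $L_{a/q} = S(a/q)L^0$, and so $A_\lambda(f,g) \to L^0$. If $T$ is weakly mixing, then \eqref{kron} gives $L^0 = \int f \cdot \int g$. \qed

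\section{Pinned Progressions in $\Z^d$}\label{s:pinz}

To deduce Theorem \ref{PINZ}, we pass to a sublattice of bounded index on which the non-zero rational frequencies are negligible. In this section $X$ is a compact metric space and $g = f$, with $|f| \leq 1$. We write $L^\xi_W$ for the function $L^\xi$ associated to the action $m \mapsto T^{Wm}$.

\begin{lemma}\label{sublattice}
For any integers $P,J \geq 1$ there is a $W \in \{1,P,\dots,P^{J-1}\}$ with
\[ \sum_{\xi \neq 0, \ P\xi = 0} \|L_W^\xi\|_2^2 \leq 4/J. \]
\end{lemma}
\begin{proof}
On each ergodic component of $m \mapsto T^{Wm}$, let $\sigma$ be the spectral measure of $f$. Let $\pi$ be the sum of $\sigma$ and its image under $\theta \mapsto -2\theta$. Define $\mathcal E(W) \in [0,4]$ to be the average of $\sum_\theta \pi(\{\theta\})^2$ over the components.

When $W$ is replaced by $WP$, each component splits into finitely many. The average of the new measures $\pi$ is the image of the old one under $\theta \mapsto P\theta$. By convexity, $\mathcal E(WP)$ is at least the average of
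\[ \sum_{P\xi = 0} \sum_\theta \pi(\{\theta\}) \, \pi(\{\theta + \xi\}). \]
The term $\xi = 0$ contributes $\mathcal E(W)$. By \eqref{kron}, each other term contributes at least $\|L_W^\xi\|_2^2$. So the sum in the lemma is at most $\mathcal E(WP) - \mathcal E(W)$, and the pigeonhole principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PINZ}]
Let $X$ be the orbit closure of $\mathbf 1_A$ in $\{0,1\}^{\Z^d}$ under the shift, let $U := \{\omega : \omega(0) = 1\}$, and let $f := \mathbf 1_U$. Furstenberg's correspondence principle \cite{F} provides an invariant probability measure on $X$ with $\mu(U) \geq \rho$.

Let $R$ and $J$ be large integers. Take $W$ from Lemma \ref{sublattice} with $P := R!$, and work from now on with the action $m \mapsto T^{Wm}$. Put
\[ \Delta := \sum_{a/q} |L_{a/q} - S(a/q)L^0|. \]
We use \eqref{tails} for $q > R$, and \eqref{expand} with Cauchy--Schwarz for $q \leq R$. This gives
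\[ \|\Delta\|_1 \lesssim R^{-1/4} + R^2J^{-1/2}. \]
With $s_1 := \inf_\Gamma \mathfrak S > 0$, Theorem \ref{MAIN} and \eqref{roth} yield
\[ \int_U \liminf_{\Gamma \ni \lambda \to \infty} A_\lambda(f,f) \ d\mu \geq \int_U L^0 \ d\mu - s_1^{-1}\|\Delta\|_1 \geq c_0 - s_1^{-1}\|\Delta\|_1. \]
This is positive once $R$, and then $J$, is large in terms of $\rho$, $Q$, and $\Gamma$. Set $W_0 := P^J$.

We obtain $\omega \in U$ and $\lambda_0$ such that every $\lambda \geq \lambda_0$ in $\Gamma$ has some $m \in S_\lambda$ with $\omega(Wm) = \omega(2Wm) = 1$. The range $\lambda \leq \lambda_1$ involves only finitely many coordinates of $\omega$. On these, and at the origin, $\omega$ agrees with $\mathbf 1_A(x + \cdot)$ for some $x \in \Z^d$. This is the required point.
\end{proof}

\section{Extensions to $\RR^d$}\label{s:pinr}

Now let $\Bx := [0,1]^d$ and $\chi := 1$. Corollary \ref{KEYCOR} holds for cubes $\Omega \subset \RR^d$ of dyadic side length and the averages
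\[ \int_\Bx \phi(s) f(x+Ns) g(x+2Ns) \ ds, \]
with $\eta := \|\phi\|_{U^3(\RR^d)}$. For continuous $f$ and $g$, apply the discrete result on the lattice $2^{-n}\Z^d$ and let $n \to \infty$. Only finitely many scales are involved, so the general case follows by approximation in $L^2$.

Put $\phi_t(s) := e(t\|s\|_{\ell^p}^p)\mathbf 1_\Bx(s)$ and $\Phi(t) := \int \phi_t$. The decay of $\|\phi_t\|_{U^3}$ was observed in \cite{CMP}; we include a short proof with an explicit exponent.

\begin{lemma}\label{realweyl}
If $1 < p < \infty$, $p \neq 2$, and $d \geq 400(p+3)$, then
\[ |\Phi(t)| \lesssim \|\phi_t\|_{U^3(\RR^d)} \lesssim (1+|t|)^{-50}. \]
\end{lemma}
\begin{proof}
The first inequality is the monotonicity of Gowers norms. For the second we may assume $|t| \geq 1$. The norm factors over the coordinates, so it suffices to show that $F(y) := e(ty^p)\mathbf 1_{[0,1]}(y)$ satisfies
\[ \iint \Big| \int \Delta_{h_1}\Delta_{h_2}F(y) \ dy \Big|^2 \ dh_1dh_2 \lesssim \tau := |t|^{-1/(p+3)}. \]
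The inner integral runs over an interval, and the derivative of its phase is
\[ t \, h_1h_2 \, p(p-1)(p-2) \int_{[0,1]^2} (y + r_1h_1 + r_2h_2)^{p-3} \ dr. \]
This is monotone in $y$. At a cost of $O(\tau)$, discard the regions $|h_i| \leq \tau$ and an initial segment of length $\tau$ of the interval. On what remains the derivative has size $\gtrsim |t|\tau^{p+2} = \tau^{-1}$, and van der Corput's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PINR}]
Let $A$ have upper Banach density greater than $\rho > 0$, and suppose the conclusion fails. Then for any $J$ there are disjoint ranges $\DD_1,\dots,\DD_J$ with the following property: for each $j$, no $x \in A$ begins progressions in $A$ with every gap length in $\bigcup_{N \in \DD_j}[N/2,N]$.

Choose a cube $\Omega$ of dyadic side length, large enough that \eqref{rothR} applies at all these scales, and a compact set $A' \subset A \cap \Omega$ of density at least $\rho$ in $\Omega$. With $f := \mathbf 1_{A'}$, define
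\[ C_N(t,x) := \int \phi_t(s) f(x+Ns) f(x+2Ns) \ ds \]
and
\[ \Delta_j(x) := \int_\RR \max_{N \in \DD_j} |C_N(t,x) - \Phi(t)C_N(0,x)| \ dt. \]
We estimate the integrand in two ways: by \eqref{gain} and Lemma \ref{realweyl}, and by the mean-zero form of \eqref{osc} for $(\phi_t - \Phi(t))/2$. This gives
\[ \frac1J \sum_{j \leq J} \EE_\Omega \Delta_j \lesssim \int_\RR \min\{ (1+|t|)^{-5/4}, J^{-1/40} \} \log^{40}(3+|t|) \ dt, \]
which tends to zero as $J \to \infty$. By \eqref{rothR}, and \eqref{osc} with $\phi = 1$,
\[ \frac1J \sum_{j \leq J} \EE_{x \in \Omega} \, f(x) \min_{N \in \DD_j} C_N(0,x) \geq c_0 - O(J^{-1/40}). \]

Let $\nu_0$ be the image of Lebesgue measure on $\Bx$ under $s \mapsto \|s\|_{\ell^p}^p$. By homogeneity its density on $[2^{-p},1]$ is at least some $c_1 > 0$. For large $J$, the last two estimates provide $j \leq J$ and $x \in A'$ with
\begin{equation}\label{win}
\Delta_j(x) < c_1 \min_{N \in \DD_j} C_N(0,x).
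\end{equation}

For $N \in \DD_j$, consider the compact set
\[ K_N := \{ s \in \Bx : x + Ns, \ x + 2Ns \in A' \}, \]
and let $\nu_N$ be the image of Lebesgue measure on $K_N$ under the same map. The Fourier transform of $\nu_N - C_N(0,x)\nu_0$ has $L^1$ norm at most $\Delta_j(x)$, so this measure has a density bounded by $\Delta_j(x)$. By \eqref{win}, the support of $\nu_N$ contains $[2^{-p},1]$. Since $K_N$ is compact, its image contains that interval too.

Thus $x$ begins a progression in $A$ with every gap length in $[N/2,N]$, for every $N \in \DD_j$. This contradicts the choice of $\DD_j$.
\end{proof}

\end{document}
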